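\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{numba}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\hX}{\hat{\mathbf{X}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{The rate of universal approximation by signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear functionals of the time-augmented signature approximate every continuous function on a compact set of rough paths. We determine the exponent of convergence. On a ball of $\alpha$-H\"older rough paths, for any $\alpha\in(0,1]$, the signature truncated at level $n$ approximates Lipschitz functions with error $O((\log^3n/n)^\alpha)$, and the order $n^{-\alpha}$ cannot be improved. Adapted families of controlled paths are approximated in the $\beta$-H\"older controlled norm with the optimal exponent $\alpha-\beta$. For Lipschitz functionals of Brownian motion, the optimal exponent in $L^p$, $2\le p<\infty$, is $1/2$.
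\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

The iterated integrals of a path play the role that monomials play for a real variable. Once time is added as a coordinate, their linear span is an algebra that separates points, so it is dense in the continuous functions on any compact set of paths. This \emph{universal approximation theorem} goes back to Fliess \cite{Fli76}. Its version for Lyons' rough paths \cite{Lyo98} underlies the use of signatures in regression \cite{LLN13}, optimal execution \cite{KLP20} and optimal stopping \cite{BHRS23}. It has been extended to weighted spaces \cite{CST23}, to Brownian motion in $L^p$ \cite{CP25}, to non-geometric and infinite-dimensional rough paths \cite{CKP26,CKM26}, to derivatives of functionals \cite{CGP25,ST26}, and to path-dependent dynamics \cite{CCHH26}.

These are density theorems, and they leave open how the error depends on the level of truncation. Error bounds are available for functionals that are smooth enough to have a Taylor-type expansion, see for instance \cite{KP92,DT22}. For polynomials on an interval, Jackson's theorem gives the rate from the modulus of continuity alone. To our knowledge, no counterpart was known for signatures.

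A second question arises when a signature functional is used as an integrand, for example as a trading strategy. Uniform approximation does not imply convergence of rough integrals. One needs convergence in Gubinelli's norm for controlled paths \cite{Gub04}, with one adapted functional that works for all driving paths.

We answer both questions, up to logarithmic factors. Our starting point is a construction of Ghani Varzaneh, Riedel, Schmeding and Tapia \cite{GRST22}. They build controlled paths from the top down: each component is the rough integral of the higher ones, plus a freely chosen regular function of time. They prove that these paths are dense by fitting the free functions to the target on a grid. Their fit is made separately for each driving path, and it looks ahead to the end of each grid interval. We observe that if the free functions are time integrals of signature functionals, then the result is again a signature functional. The task is therefore to find adapted free functions of small depth that fit all driving paths at once.

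Fix $\alpha\in(0,1]$ and let $\cK$ be the unit ball of weakly geometric $\alpha$-H\"older rough paths on $[0,1]$, with the uniform Carnot--Carath\'eodory distance $d_\infty$. Write $\hX$ for the time-augmented signature, $\cW_n$ for the span of the words of length at most $n$, and $\omega_F$ for the modulus of continuity of $F$. Section~\ref{sec:prelim} contains the definitions. Put
\[
\eps_n=\Big(\frac{\log^3n}{n}\Big)^{\alpha}.
\]

\begin{theorem}\label{thm:A}
There is a constant $C$ such that for every bounded $F\colon\cK\to\R$ and every $n\ge2$,
\[
\inf_{\ell\in\cW_n}\ \sup_{\bX\in\cK}\big|F(\bX)-\langle\ell,\hX_{0,1}\rangle\big|\le\omega_F(C\eps_n)+C\|F\|_\infty/n .
\]
For every $n$ there is a $1$-Lipschitz function $F$ for which the left-hand side is at least $n^{-\alpha}/8$.
\end{theorem}

Each $\ell\in\cW_n$ defines a controlled path $\bS\ell(\bX)$ above $t\mapsto\langle\ell,\hX_{0,t}\rangle$.

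\begin{theorem}\label{thm:B}
Let $0<\beta<\alpha$. There are constants $C,c>0$ with the following property. If $(\bZ(\bX))_{\bX\in\cK}$ is an adapted family of controlled paths with $\cn{\bZ(\bX)}_\alpha\le1$, then for every $n\ge2$,
\[
\inf_{\ell\in\cW_n}\ \sup_{\bX\in\cK}\cn{\bZ(\bX)-\bS\ell(\bX)}_\beta\le C\big(\omega_{\bZ}(C\eps_n)+\eps_n\big)^{1-\beta/\alpha}.
\]
For every $n$ there is such a family with $\omega_\bZ(\delta)\le\delta$ for which the left-hand side is at least $c\,n^{-(\alpha-\beta)}$.
\end{theorem}

Thus the optimal exponents for Lipschitz data are $\alpha$ and $\alpha-\beta$. We do not determine the optimal power of the logarithm. The theorems and their proofs have the following consequences.

\begin{itemize}
\item Two laws on $\cK$ whose expected signatures agree up to level $n$ are at Wasserstein distance $O(\eps_n)$, and the exponent is optimal (Corollary~\ref{cor:moment}). On $\cK$, this quantifies the fact that the expected signature determines the law \cite{CL16}.
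\item The rough integrals of the approximating functionals converge, uniformly in time and in the driving path (Corollary~\ref{cor:int}).
\item Lipschitz functionals of Brownian motion are approximated in $L^p$ with error $O(n^{-1/2}\log^3n)$, and the exponent is optimal for $p\ge2$ (Theorem~\ref{thm:BM}).
\end{itemize}

The difficulty in Theorem~\ref{thm:A} is to localise in time. Resolving $m$ grid points one at a time takes depth about $m$ for each, and a polynomial in the resulting values needs degree about $m$. That route leads to depth $m^2$. We let the grid points be the integration variables of a single iterated integral, so that they share the cost.

Several ingredients come from elsewhere. Lyons and Xu \cite{LX18} use separating letters that concentrate near a grid to invert the signature. Recovering partial sums from noisy dyadic blocks is the binary tree mechanism of \cite{DNPR10}. The convolution in Section~\ref{sec:controlled} is a one-sided form of the mollification of Singh and Teichmann \cite{SiT18}. The lower bounds use the classical fact that parity has full degree \cite{MP69}.

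Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves the upper bound in Theorem~\ref{thm:A}, together with an adapted version. Section~\ref{sec:controlled} inserts that version into the top-down construction and proves the upper bound in Theorem~\ref{thm:B}. Section~\ref{sec:appl} contains the lower bounds and the applications.

\section{Signatures and controlled paths}\label{sec:prelim}

Throughout, $N=\lfloor1/\alpha\rfloor$, so that $N\alpha\le1<(N+1)\alpha$. Constants $C$ may change from line to line. They depend only on $\alpha$, on the dimension $d$ and, where these occur, on $\beta$ and $p$.

\begin{numba}
Words are formed from the letters $0,1,\dots,d$, and the letter $0$ stands for time. A word without this letter is called \emph{spatial}. Let $G^N(\R^d)$ be the free nilpotent group inside the truncated tensor algebra. Its Carnot--Carath\'eodory norm satisfies
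\begin{equation}\label{eq:cc}
C^{-1}\|g\|\le\max_{1\le|w|\le N}|g^w|^{1/|w|}\le C\|g\|
\end{equation}
and dominates the Euclidean norm of the first level \cite[Chapter 7]{FV10}.

Let $\cK$ be the set of paths $\bX\colon[0,1]\to G^N(\R^d)$ with $\bX_0=1$ whose increments $\bX_{s,t}=\bX_s^{-1}\bX_t$ satisfy
\[
|\bX^w_{s,t}|\le|t-s|^{|w|\alpha}\qquad\text{for all spatial $w$ with }1\le|w|\le N .
\]
It is compact for the metric $d_\infty(\bX,\bY)=\sup_t\|\bX_t^{-1}\bY_t\|$. Every bounded set of weakly geometric $\alpha$-H\"older rough paths lies in a dilate of $\cK$, so the radius is no restriction. We put $\omega_F(\delta)=\sup\{|F(\bX)-F(\bY)|:d_\infty(\bX,\bY)\le\delta\}$.

With $a_t=\bX_t^{-1}\bY_t$ we have $\bY_{s,t}=a_s^{-1}\bX_{s,t}a_t$. Hence \eqref{eq:cc} gives, on $\cK$,
\begin{equation}\label{eq:inhom}
|\bX^w_{s,t}-\bY^w_{s,t}|\le Cd_\infty(\bX,\bY),\qquad|w|\le N .
\end{equation}
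By interpolation, the usual $\beta$-H\"older rough path distance is at most $Cd_\infty^{1-\beta/\alpha}$ for $\beta<\alpha$. Theorem~\ref{thm:A} therefore gives rates for these distances too.
\end{numba}

\begin{numba}
For a smooth path $x$, let $\hX^w_{s,t}$ be the iterated integral of $(r,x_r)$ over $[s,t]$ indexed by $w$. For a weakly geometric $\alpha$-H\"older rough path, it is defined as the limit along smooth approximations with bounded $\alpha$-H\"older rough path norm. The limit exists, extends $\bX$, and is continuous on $\cK$; see \cite[Chapters 8 and 9]{FV10}. We write $\langle\ell,\hX_{s,t}\rangle$ for the linear extension in the word.

Three identities pass to the limit. The first is Chen's relation $\hX^w_{s,t}=\sum_{w=uv}\hX^u_{s,r}\hX^v_{r,t}$. The second is the shuffle identity, which writes $\hX^u_{s,t}\hX^v_{s,t}$ as a fixed linear combination of coordinates of length $|u|+|v|$. The third is
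\begin{equation}\label{eq:marker}
\hX^{u0v}_{s,t}=\int_s^t\hX^u_{s,r}\,\hX^v_{r,t}\dd r .
\end{equation}
If $w$ has $i$ zeros and $j$ other letters, then $\hX^w_{s,t}=O(|t-s|^{i+j\alpha})$.
\end{numba}

\begin{numba}
A \emph{polynomial of depth $n$} is a function of the form
\[
P(t,\bX)=\sum_{i=0}^nt^i\langle\ell_i,\hX_{0,1}\rangle,\qquad\ell_i\in\cW_{n-i}.
\]
We write $\bX^{[t]}$ for the stopped path $r\mapsto\bX_{r\wedge t}$. It belongs to $\cK$ if $\bX$ does. A function $F$ on $[0,1]\times\cK$ is \emph{adapted} if $F(t,\bX)=F(t,\bX^{[t]})$. For $m\ge2$ let $\Delta=\{0<s_1<\dots<s_{m-1}<1\}$, and put $s_0=0$.
\end{numba}

\begin{lemma}\label{lem:alg}
\textup{(i)} Give $t$ the weight $1$ and $\hX^w_{s_i,s_j}$, $0\le i<j<m$, the weight $|w|$. If $Q$ is a polynomial of weight at most $D$ in these variables, then $\int_\Delta Q\dd s$ is a polynomial of depth $D+m-1$.

\textup{(ii)} If $P$ is a polynomial of depth $n$, then $P(t,\bX^{[t]})=\langle\ell,\hX_{0,t}\rangle$ for some $\ell\in\cW_n$ that does not depend on $t$ or $\bX$.
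\end{lemma}

\begin{proof}
By Chen's relation and the shuffle identity, $Q$ is a linear combination of terms $t^i\prod_{j=1}^{m-1}\hX^{w_j}_{s_{j-1},s_j}$ with $i+\sum_j|w_j|\le D$. By \eqref{eq:marker}, such a term has integral $t^i\,\hX_{0,1}^{w_10w_20\cdots w_{m-1}0}$. This proves (i).

The coordinate $w$ of the signature of $\bX^{[t]}$ over $[0,1]$ is $\sum_{w=u0^k}\hX^u_{0,t}(1-t)^k/k!$. Since $t=\hX^0_{0,t}$, the shuffle identity gives (ii).
\end{proof}

\begin{numba}\label{par:contr}
A \emph{jet} is a family $Y=(Y^w)$ of real numbers indexed by the spatial words with $|w|<N$. A rough path acts on jets by
\[
(T_{s,t}Y)^w=\sum_{v:\,|vw|<N}\bX^v_{s,t}\,Y^{vw},
\]
and Chen's relation gives $T_{r,t}T_{s,r}=T_{s,t}$. A jet-valued path $\bZ$ has the remainder $R_{s,t}=\bZ_t-T_{s,t}\bZ_s$. For $0<\beta\le\alpha$ put
\[
\cn{\bZ}_\beta=\sum_{|w|<N}\Big(|\bZ^w_0|+\sup_{s<t}\frac{|R^w_{s,t}|}{|t-s|^{(N-|w|)\beta}}\Big).
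\]
The path is \emph{controlled} by $\bX$ if $\cn{\bZ}_\alpha<\infty$. A family $(\bZ(\bX))_{\bX\in\cK}$ is adapted if each function $(t,\bX)\mapsto\bZ^w_t(\bX)$ is adapted. Its modulus $\omega_\bZ$ is the supremum over $w$ and $t$ of the moduli of $\bZ^w_t(\cdot)$.

Let $\ell w^{-1}$ be obtained from $\ell$ by deleting the suffix $w$ from every word that ends in $w$ and discarding the other words. We define
\[
(\bS\ell)^w_t=\langle\ell w^{-1},\hX_{0,t}\rangle .
\]
By Chen's relation, the component $w$ of its remainder is a sum of terms $\hX^v_{s,t}\langle\ell(vw)^{-1},\hX_{0,s}\rangle$ in which $v$ contains a zero or $|vw|\ge N$. So $\bS\ell$ is controlled.
\end{numba}

\section{Main approximation result}\label{sec:main}

We prove Theorem~\ref{thm:A} with time as a parameter. For $F\colon[0,1]\times\cK\to\R$, let $\omega_F(\delta)$ be the supremum of $|F(t,\bX)-F(t',\bY)|$ over $|t-t'|^\alpha\le\delta$ and $d_\infty(\bX,\bY)\le\delta$.

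\begin{theorem}\label{thm:param}
For every bounded $F\colon[0,1]\times\cK\to\R$ and $n\ge2$ there is a polynomial $P$ of depth $n$ with
\[
\sup|F-P|\le\omega_F(C\eps_n)+C\|F\|_\infty/n .
\]
\end{theorem}

The proof has three steps. We construct a random grid with a band-limited density. We then show that noisy increments over dyadic blocks of this grid determine the path. Finally, we replace the resulting entire function by its Taylor polynomial.

\subsection{A smooth random grid}

Fix $m=2^J$ with $J\ge2$, and put
\[
A=8J+1,\qquad\Lambda=4JA,\qquad\kappa(x)=c_J\Big(\frac{\sin(x/4J)}{x/4J}\Big)^{4J},
\]
where $c_J$ makes $\kappa$ a probability density. The Fourier transform of $\kappa$ is supported in $[-1,1]$. On $[-1,1]$ we have $\kappa/c_J\ge(1-1/(96J^2))^{4J}\ge1/2$, so $c_J\le1$. Therefore
\begin{equation}\label{eq:tail}
0\le\kappa\le1,\qquad\int_{|x|>8J}\kappa\le2\int_{8J}^\infty\Big(\frac{4J}{x}\Big)^{4J}\dd x\le8m^{-4}.
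\end{equation}

\begin{numba}
For $1\le j<m$, let $b_j$ be the largest power of $2$ dividing $j$, and put $j^-=j-b_j$. Removing the binary digits of $j$ one at a time gives a chain
\begin{equation}\label{eq:chain}
0=j_0<j_1<\dots<j_r=j,\qquad j_{i-1}=j_i^-,\qquad r\le J,\qquad j-j_i<b_{j_i}.
\end{equation}
For $s\in\R^{m-1}$ define
\[
u_j=s_j-s_{j^-},\qquad\zeta_j(s)=\Lambda(mu_j-b_j),\qquad\pi(s)=\prod_{j=1}^{m-1}\Lambda m\,\kappa(\zeta_j(s)).
\]
There are $J$ possible values $b$ of $b_j$. For each of them there are $m/2b$ indices $j$, and the intervals $(j^-,j]$ are disjoint. Hence, for $s\in\Delta$,
\begin{equation}\label{eq:sum}
\sum_j(b_j+mu_j)\le2mJ,\qquad|\zeta(s)|_1\le2\Lambda mJ .
\end{equation}

The map $s\mapsto u$ is linear with determinant one. So $\pi$ is a probability density, and under it the $\zeta_j$ are independent with density $\kappa$. Let $\Delta_*=\{s:|\zeta(s)|_\infty\le A\}$. Summing along \eqref{eq:chain} gives
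\begin{equation}\label{eq:good}
|ms_j-j|\le JA/\Lambda=1/4\qquad\text{for }s\in\Delta_* .
\end{equation}
In particular $\Delta_*\subset\Delta$. By \eqref{eq:tail}, the complement of $\Delta_*$ has probability at most $8m^{-3}$.
\end{numba}

\begin{lemma}\label{lem:transfer}
Let $H\colon\R^M\to[-h,h]$ be Borel and let $q\ge1$ be an integer. There is a polynomial $Q$ of degree less than $q$ on $\R^M\times\R^{m-1}$ with the following property. Let $z\colon\Delta\to\R^M$ be bounded and continuous, and let $|a|\le h$ and $\delta\ge0$. Assume that
\begin{equation}\label{eq:decode}
|H(y)-a|\le\delta\qquad\text{whenever }s\in\Delta_*\text{ and }|y-z(s)|_\infty\le8J .
\end{equation}
Then
\[
\Big|a-\int_\Delta Q(z(s),\zeta(s))\dd s\Big|\le\delta+\frac{16h(M+m)}{m^4}+h(\Lambda m)^{m-1}\int_\Delta\frac{(|z(s)|_1+|\zeta(s)|_1)^q}{q!}\dd s .
\]
Moreover, $(\Lambda m)^{m-1}\operatorname{vol}(\Delta)\le(e\Lambda)^m$.
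\end{lemma}

\begin{proof}
Put $G=H*\kappa^{\otimes M}$ and $W(z,\zeta)=G(z)\prod_j\Lambda m\,\kappa(\zeta_j)$. Let $Q$ be the Taylor polynomial of $W$ at the origin of degree $q-1$.

By \eqref{eq:tail} and \eqref{eq:decode}, $|G(z(s))-a|\le\delta+16hMm^{-4}$ on $\Delta_*$. Since $|G|\le h$, it follows that
\[
\Big|a-\int_\Delta W(z(s),\zeta(s))\dd s\Big|=\Big|a-\int_\Delta G(z(s))\pi(s)\dd s\Big|\le\delta+16h(M+m)m^{-4}.
\]
It remains to prove that
\begin{equation}\label{eq:taylor}
|W(z,\zeta)-Q(z,\zeta)|\le h(\Lambda m)^{m-1}\frac{B^q}{q!},\qquad B=|z|_1+|\zeta|_1 .
\end{equation}
Suppose first that $H$ has compact support. Then $W$ has an integrable Fourier transform supported in $[-1,1]^{M+m-1}$. Hence $f(\tau)=W(\tau z,\tau\zeta)$ is the Fourier transform of a finite measure supported in $[-B,B]$. Bernstein's inequality \cite[Theorem 11.1.2]{Boa54} gives $\sup_\R|f^{(q)}|\le B^q\sup_\R|f|$. As $|W|\le h(\Lambda m)^{m-1}$, Taylor's formula for $f$ on $[0,1]$ gives \eqref{eq:taylor}.

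For general $H$, truncate to large balls. All derivatives of $\kappa$ are integrable, so $G$ and its derivatives converge pointwise, and \eqref{eq:taylor} passes to the limit. The last assertion follows from $\operatorname{vol}(\Delta)=1/(m-1)!$ and $m^{m-1}/(m-1)!\le e^m$.
\end{proof}

\subsection{From blocks to the whole path}

For $t\in[0,1]$, $\bX\in\cK$ and $s\in\Delta$, define a vector $z(t,\bX,s)\in\R^M$ by
\[
z_0=\Lambda mt,\qquad z_{j,w}=\Lambda b_j\Big(\frac m{b_j}\Big)^{|w|\alpha}\bX^w_{s_{j^-},s_j}.
\]
Here $1\le j<m$, and $w$ runs over the spatial words with $1\le|w|\le N$. Thus $M\le Cm$. Since $|w|\alpha\le1$,
\[
|z_{j,w}|\le\Lambda b_j(mu_j/b_j)^{|w|\alpha}\le\Lambda(b_j+mu_j).
\]
Together with \eqref{eq:sum}, this gives a bound on all of $\Delta$, and not only on $\Delta_*$:
\begin{equation}\label{eq:l1}
|z(t,\bX,s)|_1+|\zeta(s)|_1\le C\Lambda mJ .
\end{equation}

\begin{lemma}\label{lem:blocks}
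Let $s,s'\in\Delta_*$ and suppose that $|z(t,\bX,s)-z(t',\bY,s')|_\infty\le2A$. Then $|t-t'|\le1/m$ and $d_\infty(\bX,\bY)\le Cm^{-\alpha}$.
\end{lemma}

\begin{proof}
The first bound is read off from $z_0$. For $\rho>0$, consider the norm $|g|_\rho=\sum_{|w|\le N}\rho^{-|w|}|g^w|$ on the truncated tensor algebra. It is submultiplicative. If $g$ is an increment of $\bX$ over an interval of length at most $2\rho^{1/\alpha}$, then $|g|_\rho+|g^{-1}|_\rho\le C$. Indeed, the coordinates of $g^{-1}$ are those of $g$ up to signs and reversal of words.

Put $\eps=m^{-\alpha}$. Fix $j$ with its chain \eqref{eq:chain}, and write
\[
x_i=\bX_{s_{j_{i-1}},s_{j_i}},\qquad y_i=\bY_{s'_{j_{i-1}},s'_{j_i}},\qquad g_i=x_{i+1}\cdots x_r=\bX_{s_{j_i},s_j}.
\]
Let $c_i=g_i^{-1}x_i^{-1}y_ig_i$. Since $x_ig_i=g_{i-1}$ and $g_r=1$, the product telescopes:
\[
c_1\cdots c_r=g_0^{-1}y_1\cdots y_r=\bX_{s_j}^{-1}\bY_{s'_j}.
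\]
Fix $i$, and put $b=b_{j_i}$ and $\rho=(b/m)^\alpha$. The assumption gives $|x_i-y_i|_\rho\le C/(Jb)$. By \eqref{eq:chain} and \eqref{eq:good}, both $x_i$ and $g_i$ are increments over intervals of length at most $2b/m$. Hence
\[
|c_i-1|_\rho=|g_i^{-1}x_i^{-1}(y_i-x_i)g_i|_\rho\le C/(Jb).
\]
Now $(\rho/\eps)^N=b^{N\alpha}\le b$, so $|c_i-1|_\eps\le C/J$. There are at most $J$ factors, and therefore $|c_1\cdots c_r|_\eps\le e^C$. By \eqref{eq:cc}, $\|\bX_{s_j}^{-1}\bY_{s'_j}\|\le C\eps$.

Every time in $[0,1]$ lies within $2/m$ of both $s_j$ and $s'_j$ for some $j$. The H\"older bounds on $\bX$ and $\bY$ complete the proof.
\end{proof}

\subsection{From entire functions to signatures}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Call $k\in\mathbb Z^M$ admissible if $|k-z(t,\bX,s)|_\infty\le A$ for some $(t,\bX,s)\in[0,1]\times\cK\times\Delta_*$. For each admissible $k$, choose such a pair $(t^k,\bX^k)$. Define $H(y)=F(t^k,\bX^k)$ if the componentwise integer part $k$ of $y$ is admissible, and $H(y)=0$ otherwise.

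Let $s\in\Delta_*$ and $|y-z(t,\bX,s)|_\infty\le8J$. The integer part $k$ of $y$ lies within $A$ of $z(t,\bX,s)$. So $k$ is admissible, and Lemma~\ref{lem:blocks} applies to $(t,\bX)$ and $(t^k,\bX^k)$. Thus \eqref{eq:decode} holds with
\[
a=F(t,\bX),\qquad\delta=\omega_F(Cm^{-\alpha}),\qquad h=\|F\|_\infty .
\]

Let $B\ge\Lambda mJ$ be the bound in \eqref{eq:l1}, and take $q=\lceil e^2B\rceil$. Then $B^q/q!\le e^{-q}$ and $(e\Lambda)^me^{-q}\le e^{-m}$. With $Q$ from Lemma~\ref{lem:transfer}, which does not depend on $(t,\bX)$, put
\[
P(t,\bX)=\int_\Delta Q(z(t,\bX,s),\zeta(s))\dd s .
\]
That lemma gives $\sup|F-P|\le\omega_F(Cm^{-\alpha})+C\|F\|_\infty m^{-3}$.

The coordinates of $z$ have weight at most $N$. Those of $\zeta$ have weight at most $1$, because $u_j=\hX^0_{s_{j^-},s_j}$. By Lemma~\ref{lem:alg}(i), $P$ is a polynomial of depth $Nq+m\le C_1mJ^3$.

For large $n$, choose the largest $m=2^J$ with $C_1mJ^3\le n$. Then $m\ge n/(C\log^3n)$, which gives the theorem. For the remaining finitely many $n$, take $P=0$ and enlarge $C$.
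\end{proof}

The upper bound in Theorem~\ref{thm:A} is the case where $F$ does not depend on $t$. Evaluating at $(t,\bX^{[t]})$ and using Lemma~\ref{lem:alg}(ii) gives the adapted version.

\begin{corollary}\label{cor:adapted}
If $F\colon[0,1]\times\cK\to\R$ is bounded and adapted, then for every $n\ge2$ there is $\ell\in\cW_n$ with
\[
\sup_{t,\bX}|F(t,\bX)-\langle\ell,\hX_{0,t}\rangle|\le\omega_F(C\eps_n)+C\|F\|_\infty/n .
\]
\end{corollary}

\section{Approximation of controlled paths}\label{sec:controlled}

We could apply Corollary~\ref{cor:adapted} to each component of $\bZ$, but the resulting functionals would not be Gubinelli derivatives of one another. We apply it instead to the free functions in the top-down construction.

\subsection{The top-down construction}

For a continuous jet-valued path $Y$ and $k\in C^1[0,1]$, put
\[
(k\star Y)_t=\int_0^tk(t-r)\,T_{r,t}Y_r\dd r .
\]
By Chen's relation, $k_1\star(k_2\star Y)=(k_1*k_2)\star Y$, where $*$ is convolution on the half-line. For a smooth driving path, Fubini's theorem shows that $U=1\star Y$ solves the triangular system
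\[
U^w_t=\sum_{i=1}^d\int_0^tU^{iw}_r\dd\bX^i_r+f^w_t,\qquad f^w_t=\int_0^tY^w_r\dd r,
\]
where components of length $N$ are zero. So $1\star Y$ is the geometric counterpart of the path $\Gamma_\bX(f)$ in \cite[Section 3]{GRST22}.

\begin{lemma}\label{lem:closed}
Suppose that $Y^w_r=\langle\ell_w,\hX_{0,r}\rangle$ with $\ell_w\in\cW_n$, and that $k$ is a polynomial of degree at most $D$. Then $k\star Y=\bS\ell$ for some $\ell\in\cW_{n+N+D}$ that does not depend on $\bX$.
\end{lemma}

\begin{proof}
Let $\ell=\sum_w\ell_w0w$, where products are concatenations. For a spatial word $v$ we have $\ell v^{-1}=\sum_u\ell_{uv}0u$. By \eqref{eq:marker}, $\bS\ell=1\star Y$.

If $\ell_w\in\cW_{n'-|w|}$ for all $w$, then $\ell v^{-1}\in\cW_{n'+1-|v|}$ for all $v$. We may start with $n'=n+N-1$, and each application of $1\star{}$ raises $n'$ by one. The kernel $t^i/i!$ corresponds to $i+1$ applications, so the lemma follows by linearity.
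\end{proof}

Let $k_\lambda(t)=\lambda e^{-\lambda t}$ for $\lambda\ge1$.

\begin{lemma}\label{lem:conv}
Let $\bX\in\cK$ and $0<\beta\le\alpha$.
\begin{itemize}
\item[(i)] For every $k\in C^1[0,1]$, we have $\cn{k\star Y}_\beta\le C\|k\|_{C^1}\|Y\|_\infty$.
\item[(ii)] If $\|Y^w\|_\infty\le\theta\lambda^{-(N-|w|)\beta}$ for all $w$, then $\cn{k_\lambda\star Y}_\beta\le C\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
The path $k\star Y$ starts at zero, and its remainder is
\[
R_{s,t}=\int_s^tk(t-r)T_{r,t}Y_r\dd r+\int_0^s\big(k(t-r)-k(s-r)\big)T_{r,t}Y_r\dd r .
\]
This is at most $C\|k\|_{C^1}\|Y\|_\infty|t-s|$, which proves (i).

For (ii), fix $w$ and put $\gamma=(N-|w|)\beta\le1$ and $\tau=\lambda(t-s)$. Since $|\bX^v_{r,t}|\le(t-r)^{|v|\beta}$,
\[
|(T_{r,t}Y_r)^w|\le C\theta\lambda^{-\gamma}(1+\lambda(t-r))^\gamma .
\]
Also $k_\lambda(t-r)-k_\lambda(s-r)=-(1-e^{-\tau})k_\lambda(s-r)$. Therefore
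\begin{align*}
|R^w_{s,t}|&\le C\theta\lambda^{-\gamma}\Big(\int_0^\tau e^{-x}(1+x)^\gamma\dd x+\min(\tau,1)\int_0^\infty e^{-x}(1+\tau+x)^\gamma\dd x\Big)\\
&\le C\theta\lambda^{-\gamma}\min(\tau,1)(1+\tau)^\gamma\le C\theta|t-s|^\gamma.\qedhere
\end{align*}
\end{proof}

\subsection{An adapted choice of the free functions}

The affine correction of \cite{GRST22} removes the current error over one grid interval. We replace it by exponential relaxation, which needs no knowledge of the future, and we use all dyadic rates.

\begin{prop}\label{prop:decomp}
Let $\bZ$ be as in Theorem~\ref{thm:B}, with $\bZ_0=0$. Then
\[
\bZ=\sum_{i\ge0}k_{2^i}\star Y_i
\]
with uniform convergence. The components $Y^w_i$ are adapted functions of $(t,\bX)$, and
\[
\|Y_i^w\|_\infty\le C2^{-i(N-|w|)\alpha},\qquad\omega_{Y_i^w}(\delta)\le C(\omega_\bZ(\delta)+\delta).
\]
\end{prop}

\begin{proof}
Put $E_\lambda=\bZ-k_\lambda\star\bZ$. Since $\bZ_t=R_{0,t}$,
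\[
E_\lambda(t)=\int_0^tk_\lambda(t-s)R_{s,t}\dd s+e^{-\lambda t}R_{0,t}.
\]
Hence $\|E_\lambda^w\|_\infty\le C\lambda^{-(N-|w|)\alpha}$. Direct integration gives $k_{2\lambda}*k_\lambda=2k_\lambda-k_{2\lambda}$, so
\[
k_{2\lambda}\star\bZ-k_\lambda\star\bZ=\tfrac12k_{2\lambda}\star E_\lambda .
\]
Take $Y_0=\bZ$ and $Y_i=\frac12E_{2^{i-1}}$ for $i\ge1$. These are adapted and satisfy the first bound. The series telescopes to $\bZ$.

For the modulus, extend $\bZ$ by zero and $\bX$ by the identity to negative times. Then
\[
(k_\lambda\star\bZ)_t=\int_0^\infty k_\lambda(r)\,T_{t-r,t}\bZ_{t-r}\dd r .
\]
The components of $\bZ$ and the entries of $T_{t-r,t}$ are bounded and $\alpha$-H\"older in $t$, with constants independent of $r$ and $\bX$. By \eqref{eq:inhom}, they change by at most $\omega_\bZ(\delta)+C\delta$ when $\bX$ moves by $\delta$. Since $k_\lambda$ has mass one, the second bound follows.
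\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:B}]
By adaptedness, $\bZ_0$ does not depend on $\bX$. The path $T_{0,t}\bZ_0$ equals $\bS(\sum_w\bZ_0^w\,w)$ and has zero remainder. Subtracting it changes $\omega_\bZ(\delta)$ by at most $C\delta$, so we may assume $\bZ_0=0$.

Let $n\ge3$ and put $\eta=\omega_\bZ(C\eps_n)+\eps_n\ge n^{-\alpha}$, with $C$ from Corollary~\ref{cor:adapted}. If $\eta\ge1$, no approximation is needed, so assume $\eta<1$. Take $Y_i$ from Proposition~\ref{prop:decomp}. If $2^{-i(N-|w|)\alpha}\le\eta$, put $\tilde Y_i^w=0$. Otherwise, let $\tilde Y_i^w(t)=\langle\ell_{i,w},\hX_{0,t}\rangle$ be the approximation of $Y_i^w$ from Corollary~\ref{cor:adapted}, with $\ell_{i,w}\in\cW_n$. In both cases,
\[
\|Y_i^w-\tilde Y_i^w\|_\infty\le C\min\big(\eta,2^{-i(N-|w|)\alpha}\big).
\]
Lemma~\ref{lem:conv}(ii) gives, uniformly on $\cK$,
\[
\cn{\bZ-\textstyle\sum_ik_{2^i}\star\tilde Y_i}_\beta\le C\sum_{r=1}^N\sum_{i\ge0}2^{ir\beta}\min(\eta,2^{-ir\alpha})\le C\eta^{1-\beta/\alpha}.
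\]
For the last step, split the inner sum where $2^{-ir\alpha}$ crosses $\eta$; both parts are geometric.

Only indices with $2^i<\eta^{-1/\alpha}\le n$ have $\tilde Y_i\ne0$. For these, replace $k_{2^i}$ by its Taylor polynomial of degree $8n$. The error in $C^1[0,1]$ is at most $2n^{8n+2}/(8n)!\le2n^2e^{-8n}$. By Lemma~\ref{lem:conv}(i), the replacement costs at most $Cn^3e^{-8n}\le C\eta$ in total. By Lemma~\ref{lem:closed}, the resulting path is $\bS\ell$ for some $\ell\in\cW_{9n+N}$.

For large $n$, apply this argument with $\lfloor n/(N+9)\rfloor$ in place of $n$. For the remaining finitely many $n$, take $\ell=0$ and enlarge $C$.
\end{proof}

\section{Lower bounds and applications}\label{sec:appl}

\subsection{Optimality of the exponents}\label{sec:lower}

Let $k=n+1$ and $a=\frac12(2k)^{-\alpha}\ge n^{-\alpha}/8$. Divide $[0,\frac12]$ into $k$ equal intervals, and let $\varphi_j$ be the tent function of height one on the $j$th interval. For $\sigma\in\{\pm1\}^k$ put
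\[
x^\sigma=a\sum_j\sigma_j\varphi_j\,e_1,\qquad\chi(\sigma)=\prod_j\sigma_j .
\]
Then $|x^\sigma_t-x^\sigma_s|\le2a\min(2k|t-s|,1)\le|t-s|^\alpha$, so the canonical lift $\bX^\sigma$ belongs to $\cK$.

An iterated integral of $(t,x^\sigma_t)$ of length at most $n$ is a polynomial in $\sigma$ of degree at most $n<k$. Each of its monomials misses some $\sigma_j$. Therefore
\begin{equation}\label{eq:parity}
\sum_\sigma\chi(\sigma)\langle\ell,\hX^\sigma_{0,t}\rangle=0\qquad\text{for }\ell\in\cW_n,\ t\in[0,1].
\end{equation}
Writing $x$ for the first level of $\bX$, define
\[
F(\bX)=\sum_\sigma\chi(\sigma)\Big(a-\sup_{t\le1/2}|x_t-x^\sigma_t|\Big)_+ .
\]
The paths $x^\sigma$ are at mutual uniform distance $2a$. So $F$ is $1$-Lipschitz, even for the uniform distance between first levels. Moreover $|F|\le a$ and $F(\bX^\sigma)=a\chi(\sigma)$.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:A} and \ref{thm:B}]
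Let $\ell\in\cW_n$. By \eqref{eq:parity}, the average over $\sigma$ of $\chi(\sigma)\big(F(\bX^\sigma)-\langle\ell,\hX^\sigma_{0,1}\rangle\big)$ equals $a$. So the uniform error is at least $a$, as claimed in Theorem~\ref{thm:A}.

For Theorem~\ref{thm:B}, put $h=\frac12a^{1/(N\alpha)}$. Define
\[
\bZ^\emptyset_t(\bX)=\tfrac12F(\bX)\min\big(1,(t-\tfrac12)_+/h\big),
\]
and let all other components vanish. This family is adapted, $\omega_\bZ(\delta)\le\delta$, and $\cn{\bZ}_\alpha\le\frac12ah^{-N\alpha}\le1$.

The paths $\bX^\sigma$ are constant after time $\frac12$. Hence the remainder of $\bZ-\bS\ell$ over $[\frac12,\frac12+h]$ is just its increment. By \eqref{eq:parity}, the component $\emptyset$ of this increment has absolute value at least $a/2$ for some $\sigma$. For that $\sigma$,
\[
\cn{\bZ-\bS\ell}_\beta\ge\tfrac12ah^{-N\beta}\ge\tfrac12a^{1-\beta/\alpha}\ge c\,n^{-(\alpha-\beta)}.\qedhere
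\]
\end{proof}

\subsection{Expected signatures and rough integrals}

Let $W_1$ denote the Wasserstein distance on $(\cK,d_\infty)$.

\begin{corollary}\label{cor:moment}
Let $n\ge2$. If two Borel probability measures $\mu,\nu$ on $\cK$ give the same expectation to $\hX^w_{0,1}$ for all $|w|\le n$, then $W_1(\mu,\nu)\le C\eps_n$. There is such a pair with $W_1(\mu,\nu)\ge n^{-\alpha}/4$.
\end{corollary}

\begin{proof}
By Kantorovich duality, it suffices to test against $1$-Lipschitz functions that vanish at the constant path. These are bounded by $C$. By Theorem~\ref{thm:A}, each lies within $C\eps_n$ of a function on which $\mu$ and $\nu$ agree.

For the second claim, take the uniform measures on $\{\bX^\sigma:\chi(\sigma)=1\}$ and $\{\bX^\sigma:\chi(\sigma)=-1\}$. Their expected signatures agree up to level $n$ by \eqref{eq:parity}. Their integrals of the function $F$ from Section~\ref{sec:lower} differ by $2a$.
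\end{proof}

\begin{corollary}\label{cor:int}
In Theorem~\ref{thm:B}, choose $\beta<\alpha$ with $N\beta+\alpha>1$. Then for every $n\ge2$ there is $\ell\in\cW_n$ such that, for $i=1,\dots,d$,
\[
\sup_{t,\bX}\Big|\int_0^t\bZ(\bX)\dd\bX^i-\int_0^t\bS\ell(\bX)\dd\bX^i\Big|\le C\big(\omega_\bZ(C\eps_n)+\eps_n\big)^{1-\beta/\alpha}.
\]
\end{corollary}

\begin{proof}
Take $\ell$ from Theorem~\ref{thm:B}, and let $U=\bZ-\bS\ell$ have remainder $R$. The rough integral of $U$ is obtained by sewing $\Xi_{s,t}=\sum_wU^w_s\bX^{wi}_{s,t}$. Chen's relation gives
\[
|\Xi_{s,t}-\Xi_{s,r}-\Xi_{r,t}|=\Big|\sum_wR^w_{s,r}\bX^{wi}_{r,t}\Big|\le C\cn U_\beta|t-s|^{N\beta+\alpha}.
\]
Since also $|\Xi_{0,t}|\le C\cn U_\beta$, the sewing lemma \cite[Lemma 4.2]{FH20} bounds the integral by $C\cn U_\beta$.
\end{proof}

\subsection{Brownian motion}

Let $B$ be a $d$-dimensional Brownian motion, and let $\hat{\mathbf B}$ be its time-augmented Stratonovich signature. Brownian motion does not stay in any ball, so we must also control the growth of the approximating polynomial.

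\begin{theorem}\label{thm:BM}
Let $2\le p<\infty$, and let $F\colon C([0,1];\R^d)\to\R$ be $1$-Lipschitz for the uniform norm. Then for every $n\ge2$,
\[
\inf_{\ell\in\cW_n}\big\|F(B)-\langle\ell,\hat{\mathbf B}_{0,1}\rangle\big\|_{L^p}\le C\,\frac{\log^3n}{\sqrt n}.
\]
For every $n$ there is such an $F$ for which the left-hand side is at least $1/(8\sqrt n)$.
\end{theorem}

\begin{proof}
We may assume $F(0)=0$. Use the grid of Section~\ref{sec:main}, and let $F_m$ be $F$ truncated at $\pm m$. Then $\|F(B)-F_m(B)\|_{L^p}\le C/m$. Put
\[
\eps=\sqrt{J/m},\qquad z_j(s)=\Lambda\eps^{-1}(B_{s_j}-B_{s_{j^-}})\in\R^d,\qquad M=d(m-1).
\]
For $y\in\R^M$, let $x^y$ be the polygon on the grid $\{j/m\}$ that starts at zero, is constant on the last interval, and satisfies $x^y_{j/m}-x^y_{j^-/m}=\eps y_j/\Lambda$ for $1\le j<m$. Define $H(y)=F_m(x^y)$.

Let $s\in\Delta_*$ and $|y-z(s)|_\infty\le8J$. Summing along \eqref{eq:chain} gives $|x^y_{j/m}-B_{s_j}|\le\sqrt d\,\eps$. By \eqref{eq:good}, condition \eqref{eq:decode} then holds pathwise with $a=F_m(B)$, $h=m$ and
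\[
\delta=\sqrt d\,\eps+\sup_{|u-v|\le2/m}|B_u-B_v|.
\]
The reflection principle and a union bound give $\|\delta\|_{L^p}\le C\eps$.

We next bound the last term in Lemma~\ref{lem:transfer}. Fix $s\in\Delta$, a coordinate $i$ and a block size $b$. The blocks of size $b$ do not overlap. By Cauchy--Schwarz,
\[
\sum_{j:\,b_j=b}|B^i_{s_j}-B^i_{s_{j^-}}|\le\Big(\sum_{j:\,b_j=b}\gamma_j^2\Big)^{1/2},
\]
where $\gamma_j=(B^i_{s_j}-B^i_{s_{j^-}})/\sqrt{u_j}$ are independent standard Gaussians. The right-hand side has $L^r$ norm at most $C\sqrt{m+r}$. There are $dJ$ pairs $(i,b)$. Using \eqref{eq:sum}, we obtain for $q\ge m$
\[
\big\|\,|z(s)|_1+|\zeta(s)|_1\big\|_{L^{pq}}\le C\big(J^{5/2}\sqrt{mq}+mJ^3\big).
\]
Take $q=\lceil C_2mJ^5\rceil$, with $C_2$ so large that this is at most $q/e^2$. By Minkowski's inequality, the last term in Lemma~\ref{lem:transfer} has $L^p$ norm at most $m(e\Lambda)^me^{-q}\le C/m$. Hence
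\[
\Big\|F(B)-\int_\Delta Q(z(s),\zeta(s))\dd s\Big\|_{L^p}\le C\sqrt{J/m}.
\]
The Stratonovich lift is almost surely a weakly geometric rough path \cite[Chapter 3]{FH20}. So Lemma~\ref{lem:alg}(i) identifies the integral with $\langle\ell,\hat{\mathbf B}_{0,1}\rangle$ for a deterministic $\ell$ of depth $q+m\le CmJ^5$. For large $n$, choose the largest admissible $m$; then $m\ge n/(C\log^5n)$, which proves the upper bound. For the remaining $n$, take $\ell=0$.

For the lower bound, convert to It\^o integrals. This shows that $\langle\ell,\hat{\mathbf B}_{0,1}\rangle$ lies in the sum of the Wiener chaoses of order at most $n$ whenever $\ell\in\cW_n$. Take $F(x)=\lambda^{-1}\sin(\lambda x^1_1)$ with $\lambda^2=16n$. For odd $k$, the $k$th chaos component of $\sin(\lambda B_1^1)$ has squared norm $e^{-\lambda^2}\lambda^{2k}/k!$. If $\xi$ is a Poisson variable with mean $16n$, then Chebyshev's inequality gives
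\[
\lambda^2\big\|F(B)-\langle\ell,\hat{\mathbf B}_{0,1}\rangle\big\|_{L^2}^2\ge\mathbb P(\xi\text{ odd})-\mathbb P(\xi\le n)\ge\frac{1-e^{-32n}}2-\frac{16}{225}\ge\frac14 .
\]
The error is therefore at least $1/(2\lambda)=1/(8\sqrt n)$.
\end{proof}

\end{document}
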